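# Uncountably chromatic graphs are superlinearly far from bipartite

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graph $G$, let $h_G(n)$ be the least number such that every subgraph of $G$ on at most $n$ vertices can be made bipartite by deleting at most $h_G(n)$ edges. We prove in ZFC that $h_G(n)/n\to\infty$ whenever $G$ has uncountable chromatic number. This settles a problem of Erdős, Hajnal and Szemerédi (Erdős Problem #111). A construction of Lambie-Hanson shows that no better lower bound holds. Assuming an $\omega$-Erdős cardinal, we also show that the theorem fails when "bipartite" is replaced by "3-colourable".

## 1. Introduction

For a finite graph $F$, let $\beta(F)$ be the least number of edges whose deletion makes $F$ bipartite. Equivalently, it is the least number of monochromatic edges in a 2-colouring of $V(F)$. For any graph $G$ put
$$h_G(n)=\max\{\beta(F): F\subseteq G,\ |V(F)|\le n\}.$$
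Erdős, Hajnal and Szemerédi [5] studied how small $h_G$ can be when $\chi(G)$ is large. The following problem comes from their work and is listed as Problem #111 in [2].

> What is the behaviour of $h_G(n)$ for graphs of chromatic number $\aleph_1$? Is it true that $h_G(n)/n\to\infty$ for every such graph?

Erdős returned to it in [4]. There he asked whether, for a given infinite cardinal $\kappa$, some graph of chromatic number $\kappa$ satisfies $h_G(n)\le cn$.

### Previous results

* **Lower bound.** An uncountably chromatic graph contains $\aleph_1$ disjoint odd cycles of one length. Hence $h_G(n)\ge c_Gn$ for some $c_G>0$ and all large $n$ [4, 5]. To my knowledge, no better lower bound was known.
* **Upper bound.** Erdős, Hajnal and Szemerédi [5] constructed uncountably chromatic graphs with $h_G(n)=O(n^{3/2})$, and Erdős [3] conjectured that $O(n^{1+\varepsilon})$ is possible. A construction of Lambie-Hanson [8], made for a different problem, readily gives $h_G(n)\le n\,\gamma(n)$ for large $n$, where $\gamma$ is any prescribed function tending to infinity. The deduction is in Section 5.
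* **Countable chromatic number.** Rödl [11] constructed, for every $\varepsilon>0$, graphs of chromatic number $\aleph_0$ with $h_G(n)\le\varepsilon n$. The recent disproof of Erdős Problem #74, reported in [1], shows that $\chi(G)\le3$ if $h_G$ is bounded by a certain function tending to infinity. By Rödl's examples, a superlinear lower bound cannot follow from infinite chromatic number alone.

### New results

**Theorem 1.** *If $\chi(G)>\aleph_0$, then $h_G(n)/n\to\infty$.*

So the question in Problem #111 has a positive answer, and the question in [4] has a negative answer for every uncountable $\kappa$. Combined with Lambie-Hanson's construction, Theorem 1 determines exactly which upper bounds on $h_G$ can be achieved.

**Corollary 2.** *Let $g:\mathbb N\to[0,\infty)$. There is a graph $G$ with $\chi(G)=\aleph_1$ and $h_G(n)\le g(n)$ for all large $n$ if and only if $g(n)/n\to\infty$.*

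The restriction to two colours matters. The next theorem is the only place where we assume more than ZFC.

**Theorem 3.** *Suppose that there is an $\omega$-Erdős cardinal. For every $\varepsilon>0$ there is a graph of chromatic number $\aleph_1$ in which, for all $n$, every $n$-vertex subgraph can be made 3-colourable by deleting at most $\varepsilon n$ edges.*

### Method

The starting point is Reiher's proof [10] that expansions of complete bipartite graphs occur in every uncountably chromatic uniform hypergraph. He takes a counterexample of least cardinality and cuts it into levels by a chain of elementary submodels. If an edge sticks out of one of the submodels, then its part inside the submodel is the root of a large delta system.

We apply this argument to a whole finite subgraph, and at several submodels at once. The result is a tree of nested delta systems (Section 2).

Pruning these trees lets us simulate arbitrary vertex weights. A linear bound on $h_G$ therefore implies a weighted version of itself (Section 3). By minimax duality, the weighted version gives random 2-colourings in which every vertex has boundedly many monochromatic downward edges in expectation. These colourings define a distance on the vertices. An argument modelled on M. E. Rudin's proof [12] of Stone's paracompactness theorem then produces a countable proper colouring (Section 4).

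We write $[r]=\{1,\dots,r\}$. For a sequence $s$, we write $s|i$ for its initial segment of length $i$ and $s^\frown j$ for its extension by the term $j$. We use the following standard fact twice.

**Lemma 4.** *A graph that has an orientation with all out-degrees finite is countably chromatic.*

*Proof.* Consider the vertices of out-degree exactly $d$. Every finite subgraph on these vertices has average degree at most $2d$, so all such subgraphs are $(2d+1)$-colourable. By the de Bruijn–Erdős compactness theorem, these vertices induce a $(2d+1)$-colourable graph. Use disjoint sets of colours for different $d$. ∎

## 2. Trees of delta systems

In Sections 2 and 3, $G=(V,E)$ is an uncountably chromatic graph of cardinality $\kappa$ such that all its subgraphs with fewer than $\kappa$ vertices are countably chromatic. Every uncountably chromatic graph has a subgraph of this kind. Clearly $\kappa>\aleph_0$.

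Enumerate $V=\{v_\xi:\xi<\kappa\}$ and fix Skolem functions for the structure $(V,E)$. Put $M_0=\varnothing$. For $0<\alpha<\kappa$, let $M_\alpha$ be the Skolem hull of $\{v_\xi:\xi<\alpha\}$. The sets $M_\alpha$ form a continuous increasing chain with union $V$. Each has size less than $\kappa$, and for $\alpha>0$ the set $M_\alpha$ induces an elementary submodel of $G$.

The *rank* $\rho(v)$ of a vertex $v$ is the unique $\alpha$ with $v\in M_{\alpha+1}\setminus M_\alpha$. Thus $M_\alpha=\{v:\rho(v)<\alpha\}$.

**Lemma 5.** *There is a set $X\subseteq V$ with $\chi(G[X])>\aleph_0$ such that*

1. *adjacent vertices of $X$ have different ranks;*
2. *every $x\in X$ has infinitely many neighbours in $G$ of rank less than $\rho(x)$.*

*Proof.* Each level $M_{\alpha+1}\setminus M_\alpha$ has size less than $\kappa$, so it is countably chromatic. Hence there is a map $\psi:V\to\omega$ that properly colours every level.

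Let $W$ be the set of vertices with only finitely many neighbours of smaller rank. Every edge inside $\psi^{-1}(k)$ joins vertices of different ranks, and we orient it towards the smaller rank. By Lemma 4, each set $\psi^{-1}(k)\cap W$ induces a countably chromatic graph. Therefore some set $X=\psi^{-1}(k)\setminus W$ induces an uncountably chromatic graph. This set has both properties. ∎

Let $J$ be a finite graph, let $\lambda:V(J)\to\{0,\dots,\ell\}$, and let $r\ge1$. The *tree blow-up* $T_r(J,\lambda)$ is the graph with vertex set
$$\{(v,s): v\in V(J),\ s\in[r]^{\lambda(v)}\}$$
in which $(u,s)$ and $(v,s')$ are adjacent if $uv\in E(J)$ and one of $s,s'$ is an initial segment of the other. The case $s=s'$ is allowed. We call $(v,s)$ a *copy* of $v$.

**Lemma 6.** *Let $B\subseteq V$ be finite and nonempty, let $0<\alpha_1<\dots<\alpha_\ell<\kappa$, and put $\lambda(v)=|\{i:\alpha_i\le\rho(v)\}|$. For every $r\geq 1$, the graph $T_r(G[B],\lambda)$ is isomorphic to a subgraph of $G$.*

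*Proof.* For $0\le i\le\ell$, let $\bar b_i$ be a tuple listing the vertices $v\in B$ with $\lambda(v)=i$. For $i\ge1$, the tuples $\bar b_0,\dots,\bar b_{i-1}$ lie in $M_{\alpha_i}$, while no entry of $\bar b_i$ does. Let $N$ be the number of vertices of $T_r(G[B],\lambda)$.

We define first-order formulas $\varphi_i(\bar u_0,\dots,\bar u_i)$ by downward recursion, where $\bar u_j$ has the same length as $\bar b_j$. The formula $\varphi_\ell$ says that the map sending $\bar b_0,\dots,\bar b_\ell$ to $\bar u_0,\dots,\bar u_\ell$ is injective and sends edges of $G[B]$ to edges. For $i\ge1$, the formula $\varphi_{i-1}$ is
$$\forall z_1\dots\forall z_N\ \exists\bar u_i\ \big(\bar u_i\text{ avoids }\{z_1,\dots,z_N\}\ \wedge\ \varphi_i(\bar u_0,\dots,\bar u_i)\big).$$

We claim that $G\models\varphi_i(\bar b_0,\dots,\bar b_i)$ for every $i$. This is clear for $i=\ell$. Suppose it holds for some $i\ge1$, and let $z_1,\dots,z_N\in M_{\alpha_i}$. The tuple $\bar b_i$ avoids these vertices, so it witnesses in $G$ the statement
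$$\exists\bar u_i\ \big(\bar u_i\text{ avoids }\{z_1,\dots,z_N\}\ \wedge\ \varphi_i(\bar b_0,\dots,\bar b_{i-1},\bar u_i)\big).$$
All parameters lie in $M_{\alpha_i}$, so the statement also holds in $M_{\alpha_i}$. Since the $z_j$ were arbitrary, $M_{\alpha_i}\models\varphi_{i-1}(\bar b_0,\dots,\bar b_{i-1})$. By elementarity the same holds in $G$. This proves the claim.

Now choose tuples $\bar a_s$ of vertices of $G$, for $s\in\bigcup_{i\le\ell}[r]^i$, one at a time in order of nondecreasing length of $s$. We require that $\bar a_s$ is disjoint from all earlier tuples and that
$$G\models\varphi_{|s|}(\bar a_{s|0},\bar a_{s|1},\dots,\bar a_s).$$
Start with $\bar a_\varnothing=\bar b_0$. At each later step at most $N$ vertices have been used, so $\varphi_{|s|-1}$ supplies a suitable $\bar a_s$.

Send $(v,s)$ to the entry of $\bar a_s$ that corresponds to $v$. The tuples are pairwise disjoint and $\varphi_\ell$ holds along every branch. Hence this map is injective and preserves edges. ∎

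## 3. Simulating weights

Fix $X$ as in Lemma 5 and orient every edge of $G[X]$ towards its end of smaller rank.

The following notation applies to any oriented graph. For a finite vertex set $A$ and $x\in A$, let $N_A(x)$ be the set of out-neighbours of $x$ in $A$. For a colouring $c:A\to\mathbb Z_2$, put
$$b_c(x)=|\{y\in N_A(x):c(y)=c(x)\}|.$$

**Proposition 7.** *Suppose that $\beta(F)\le C|V(F)|$ for every finite subgraph $F$ of $G$. Then for every finite nonempty $A\subseteq X$ and all positive integers $w(x)$, $x\in A$, there is a colouring $c:A\to\mathbb Z_2$ with*
$$\sum_{x\in A}w(x)\,b_c(x)\le 3C\sum_{x\in A}w(x).$$

A tree blow-up by itself produces only multiplicities that increase with the rank. To obtain arbitrary weights, we add copies of $x$ that have no upward edges. We tie them to the ordinary copies of $x$ through a large set of common lower neighbours.

*Proof.* Let $m=|A|$, and let $\alpha_1<\dots<\alpha_\ell$ be the ranks that occur in $A$. They are positive by Lemma 5(2). Define $\lambda(v)=|\{i:\alpha_i\le\rho(v)\}|$ for $v\in V$. For $x\in A$ we have $1\le\lambda(x)\le\ell$, and
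$$\rho(v)<\rho(x)\quad\Longrightarrow\quad\lambda(v)\le\lambda(x)-1.\tag{1}$$

The desired inequality is unchanged if $w$ is multiplied by $m^\ell$. We may therefore assume that
$$t(x)=\frac{w(x)}{m^{\lambda(x)-1}}$$
is an integer with $t(x)\ge m$ for every $x\in A$.

By Lemma 5(2), we can choose pairwise disjoint sets $Q_x\subseteq V\setminus A$, for $x\in A$, such that $Q_x$ consists of $t(x)$ neighbours of $x$ of rank less than $\rho(x)$. Put
$$B=A\cup\bigcup_{x\in A}Q_x,\qquad r=m+\max_{x\in A}t(x).$$

**The test graph.** Let $F$ be the subgraph of $T_r(G[B],\lambda)$ induced by the following vertices:

* the *ordinary copies* $(v,s)$, where $v\in B$ and $s\in[m]^{\lambda(v)}$;
* the *extra copies* $(x,s^\frown j)$, where $x\in A$, $s\in[m]^{\lambda(x)-1}$ and $m<j\le m+t(x)$.

A vertex $x\in A$ has $m^{\lambda(x)}\le w(x)$ ordinary copies and exactly $w(x)$ extra copies. By (1), the members of $Q_x$ together have at most $t(x)m^{\lambda(x)-1}=w(x)$ copies in $F$. Hence $|V(F)|\le3\sum_xw(x)$.

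By Lemma 6, $F$ is isomorphic to a subgraph of $G$. So there is a colouring $f:V(F)\to\mathbb Z_2$ with at most $3C\sum_xw(x)$ monochromatic edges. For $D\subseteq E(F)$, let $\operatorname{mon}(D)$ be the number of edges in $D$ that are monochromatic under $f$.

For $x\in A$ and $y\in N_A(x)$, define three sets of edges of $F$:

* $D_1(x)$ consists of the edges between ordinary copies of $x$ and copies of members of $Q_x$;
* $D_2(x)$ consists of the edges between extra copies of $x$ and copies of members of $Q_x$;
* $D_3(x,y)$ consists of the edges between extra copies of $x$ and copies of $y$.

Let $v\in Q_x\cup N_A(x)$. By (1), each copy $(x,s)$ in $F$ is adjacent to exactly one copy of $v$, namely the ordinary copy $(v,s|\lambda(v))$. Therefore
$$|D_1(x)|=m\,w(x),\qquad |D_2(x)|=t(x)\,w(x)\ge m\,w(x),\qquad |D_3(x,y)|=w(x).\tag{2}$$

All these sets are pairwise disjoint. Indeed, for an edge in one of them, the end with the longer sequence determines $x$ and whether the copy of $x$ is ordinary or extra. The other end determines the member of $Q_x\cup N_A(x)$ involved.

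**A random branch.** Choose $\sigma\in[m]^\ell$ uniformly at random, and write $v^\sigma=(v,\sigma|\lambda(v))$ for $v\in B$. Define a random colouring of $A$ by $c(x)=f(x^\sigma)$.

Fix $x\in A$ and $y\in N_A(x)$. Choose $q\in Q_x$ and $j\in\{m+1,\dots,m+t(x)\}$ uniformly, with $\sigma,q,j$ independent. Let $z$ be the extra copy $\big(x,(\sigma|(\lambda(x)-1))^\frown j\big)$. Then
$$x^\sigma,\ q^\sigma,\ z,\ y^\sigma$$
is a path with three edges in $F$. These edges are uniformly distributed in $D_1(x)$, $D_2(x)$ and $D_3(x,y)$, respectively.

If $c(x)=c(y)$, then at least one edge of this path is monochromatic, because the path has odd length. The union bound and (2) give
$$w(x)\,\mathbb P\big(c(x)=c(y)\big)\le\frac{\operatorname{mon}(D_1(x))+\operatorname{mon}(D_2(x))}{m}+\operatorname{mon}(D_3(x,y)).$$
Sum over the at most $m$ vertices $y\in N_A(x)$, and then over $x\in A$. Since the edge sets are disjoint,
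$$\mathbb E\sum_{x\in A}w(x)\,b_c(x)\le\operatorname{mon}(E(F))\le3C\sum_{x\in A}w(x).$$
Some value of $\sigma$ therefore gives the required colouring. ∎

## 4. From weights to a countable colouring

The next proposition applies to arbitrary oriented graphs.

**Proposition 8.** *Let $H$ be an oriented graph and let $K\ge0$. Suppose that for every finite nonempty $A\subseteq V(H)$ and all positive integers $w(x)$, $x\in A$, there is a colouring $c:A\to\mathbb Z_2$ with*
$$\sum_{x\in A}w(x)\,b_c(x)\le K\sum_{x\in A}w(x).$$
*Then $\chi(H)\le\aleph_0$.*

*Proof.* **Step 1: random colourings.** Fix $A$. By scaling, the hypothesis holds for positive rational weights. There are only finitely many colourings of $A$, so by continuity it holds for all nonnegative real weights.

Apply von Neumann's minimax theorem to the finite matrix $(b_c(x))_{x,c}$. It gives a probability distribution $\mu_A$ on the colourings $c:A\to\mathbb Z_2$ such that
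$$\mathbb E_{\mu_A}\,b_c(x)\le K\qquad\text{for every }x\in A.\tag{3}$$

**Step 2: a limit.** Let $\mathcal U$ be an ultrafilter on the set of finite nonempty subsets of $V(H)$ that contains $\{A:x\in A\}$ for every vertex $x$. For $x,y\in V(H)$ and $e\in\mathbb Z_2$, define
$$d_e(x,y)=\lim_{A\to\mathcal U}\ \mu_A\{c: c(x)+c(y)\ne e\}.$$
Thus $d_0(x,y)$ is the limiting probability that $x$ and $y$ receive different colours, and $d_1(x,y)$ is the limiting probability that they receive the same colour. Both functions are symmetric and nonnegative, and
$$d_0(x,x)=0,\qquad d_0(x,y)+d_1(x,y)=1.\tag{4}$$

If $c(x)+c(z)\ne e+e'$, then $c(x)+c(y)\ne e$ or $c(y)+c(z)\ne e'$. Hence
$$d_{e+e'}(x,z)\le d_e(x,y)+d_{e'}(y,z).\tag{5}$$

Let $S$ be a finite set of out-neighbours of $x$. Applying (3) to the sets $A\supseteq S\cup\{x\}$ and taking the limit gives
$$\sum_{y\in S}d_1(x,y)\le K.\tag{6}$$

**Step 3: the colouring.** Fix a well-ordering $\preceq$ of $V(H)$. For each vertex $x$, let $a(x)$ be the $\preceq$-least vertex $a$ such that $d_e(x,a)<1/4$ for some $e\in\mathbb Z_2$. Such a vertex exists because $d_0(x,x)=0$. Choose $e(x)\in\mathbb Z_2$ and a positive integer $n(x)$ with
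$$d_{e(x)}(x,a(x))+\frac1{n(x)}<\frac14.\tag{7}$$
The countably many sets
$$U_{e,n}=\{x: e(x)=e,\ n(x)=n\}$$
partition $V(H)$.

We claim that $d_1(x,y)\ge1/n$ whenever $x,y\in U_{e,n}$. Suppose instead that $d_1(x,y)<1/n$. By (5) and (7),
$$d_{1+e}(y,a(x))\le d_1(y,x)+d_e(x,a(x))<\frac14.$$
So $a(y)\preceq a(x)$. By symmetry $a(x)\preceq a(y)$, and thus $a(x)=a(y)=:a$. Using (5) and (7) again,
$$d_0(x,y)\le d_e(x,a)+d_e(a,y)<\frac12.$$
But also $d_1(x,y)<1/n<1/4$. This contradicts (4) and proves the claim.

By the claim and (6), every vertex of $H[U_{e,n}]$ has out-degree at most $Kn$ in that graph. By Lemma 4, each $H[U_{e,n}]$ is countably chromatic. Hence so is $H$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Fix $C>0$. We first show:

$(*)$ Every uncountably chromatic graph has a finite subgraph $F$ with $\beta(F)>C|V(F)|$.

Suppose some graph violates $(*)$. Pass to an uncountably chromatic subgraph of least cardinality, and take $X$ from Lemma 5. By Proposition 7, the oriented graph induced on $X$ satisfies the hypothesis of Proposition 8 with $K=3C$. So it is countably chromatic, contrary to the choice of $X$. This proves $(*)$.

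Now let $\chi(G)>\aleph_0$. Deleting countably many vertices leaves the chromatic number uncountable. By $(*)$ and transfinite recursion, $G$ therefore has $\aleph_1$ pairwise vertex-disjoint finite subgraphs $F$ with $\beta(F)>C|V(F)|$. Infinitely many of them have the same number $p$ of vertices. Since $\beta$ is additive over disjoint unions,
$$h_G(n)\ge Cp\lfloor n/p\rfloor\qquad\text{for all }n.$$
Thus $\liminf_{n\to\infty}h_G(n)/n\ge C$. As $C$ was arbitrary, the theorem follows. ∎

For the corollary we use the following result. It is established in the proof of Theorem A in [8, Section 4].

**Theorem (Lambie-Hanson).** *For every $f:\mathbb N\to\mathbb N$ there are a graph $G$ with $\chi(G)=\aleph_1$ and a partition $E(G)=\bigcup_{k<\omega}E_k$ such that, for every $k$, the set $E_k$ contains no cycle and $\bigcup_{j\ge k}E_j$ contains no odd cycle of length at most $f(k)$.*

*Proof of Corollary 2.* The condition $g(n)/n\to\infty$ is necessary by Theorem 1.

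Conversely, suppose that $g(n)/n\to\infty$. Choose a strictly increasing $f$ such that $g(n)\ge(k+1)n$ whenever $n>f(k)$. Let $G$ be Lambie-Hanson's graph for $f$.

Given $n>f(0)$, choose $k\ge1$ with $f(k-1)<n\le f(k)$. In a subgraph on at most $n$ vertices, delete the edges that lie in the forests $E_0,\dots,E_{k-1}$. This removes at most $kn\le g(n)$ edges, and the remaining graph has no odd cycle. ∎

## 6. Three colours

We use a transfinite version of Zykov's construction, in the spirit of Erdős and Rado [6]. The idea of allowing one downward edge of each label comes from [8].

**Lemma 9.** *Let $\Gamma_0,\Gamma_1,\dots$ be graphs on a common vertex set $Y$. Suppose that $Y$ cannot be written as $\bigcup_{k<\omega}I_k$ with each $I_k$ independent in $\Gamma_k$. Then there are a graph $G$ with $\chi(G)=\aleph_1$, a map $\pi:V(G)\to Y$, and forests $E_k$ with $E(G)=\bigcup_{k<\omega}E_k$, such that $\pi$ maps every edge of $E_k$ to an edge of $\Gamma_k$.*

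*Proof.* We define levels $V_\alpha$, for $\alpha<\omega_1$, together with $\pi$, by recursion. The level $V_\alpha$ consists of all triples $v=(\alpha,y,p)$ such that

* $y\in Y$;
* $p$ is a partial function from $\omega$ to $\bigcup_{\xi<\alpha}V_\xi$;
* $\pi(p(k))$ is adjacent to $y$ in $\Gamma_k$ for every $k\in\operatorname{dom}p$.

Set $\pi(v)=y$. For each $k\in\operatorname{dom}p$, put the edge $\{v,p(k)\}$ into $E_k$. Let $G$ have vertex set $\bigcup_\alpha V_\alpha$ and edge set $\bigcup_kE_k$.

The levels are independent, so $\chi(G)\le\aleph_1$. Each vertex has at most one $E_k$-neighbour in the earlier levels, so $E_k$ is a forest.

Suppose that $c:V(G)\to\omega$ is a proper colouring. For $y\in Y$, let $L(y)$ be the set of all $k$ for which some vertex $u$ has $c(u)=k$ and $\pi(u)$ adjacent to $y$ in $\Gamma_k$. Choose such a vertex $p_y(k)$ for each $k\in L(y)$. For some $\alpha<\omega_1$, the triple $v_y=(\alpha,y,p_y)$ is a vertex of $G$. It has a neighbour of every colour in $L(y)$, so $c(v_y)\notin L(y)$.

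The sets $I_k=\{y:c(v_y)=k\}$ cover $Y$. If $y,y'\in I_k$ were adjacent in $\Gamma_k$, then $v_{y'}$ would witness $k\in L(y)$, which is impossible. So each $I_k$ is independent in $\Gamma_k$, contrary to the hypothesis. ∎

*Proof of Theorem 3.* The assumption gives a cardinal $\theta$ with $\theta\to(\omega)^{<\omega}_2$. That is, for every 2-colouring of the finite subsets of $\theta$ there is an infinite set on whose finite subsets the colour depends only on the size.

Choose integers $2\le r_0<r_1<\cdots$ with
$$\sum_{k<\omega}(r_k+1)2^{-r_k}\le\varepsilon.$$
Let $Y$ be the set of strictly increasing sequences $y:\omega\to\theta$. Join $y$ and $y'$ in $\Gamma_k$ if $y'(j)=y(j+1)$ for all $j<r_k$, or if the same holds with $y$ and $y'$ interchanged.

We check the hypothesis of Lemma 9. Let $I_k$ be independent in $\Gamma_k$ for each $k$. Colour an $r_k$-element subset of $\theta$ red if its increasing enumeration is an initial segment of a member of $I_k$. Colour all other finite sets blue. Let $y\in Y$ enumerate a homogeneous set of order type $\omega$.

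Suppose that $y\in I_k$. Then $\{y(0),\dots,y(r_k-1)\}$ is red, and hence so is $\{y(1),\dots,y(r_k)\}$. The latter set is an initial segment of some $y'\in I_k$, and this $y'$ is adjacent to $y$ in $\Gamma_k$, a contradiction. Thus $y\notin\bigcup_kI_k$.

Let $G$, $\pi$ and $E_k$ be given by Lemma 9, and let $F$ be an $n$-vertex subgraph of $G$. We colour $F$ at random, using the marker colouring of the shift that is familiar from Borel combinatorics (compare [7]).

For an infinite binary sequence $s$ containing the word $01$, let $\tau(s)$ be the least $j\ge0$ with $s_js_{j+1}=01$. Put
$$\phi(s)=\begin{cases}2&\text{if }\tau(s)=0,\\ \tau(s)\bmod2&\text{if }\tau(s)>0.\end{cases}$$
Let $s^+=(s_1,s_2,\dots)$. If $s^+$ contains $01$, then $\phi(s)\ne\phi(s^+)$. Indeed, if $\tau(s)=0$ then $s_1=1$, so $\tau(s^+)>0$. If $\tau(s)>0$ then $\tau(s^+)=\tau(s)-1$.

Assign independent fair bits to the countably many ordinals that occur in the sequences $\pi(v)$, $v\in V(F)$. Let $s(v)$ be the sequence of bits read along $\pi(v)$. Almost surely every $s(v)$ contains $01$, and we give $v$ the colour $\phi(s(v))$.

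Consider an edge $uv\in E_k$ of $F$. Name its ends so that $\pi(v)(j)=\pi(u)(j+1)$ for $j<r_k$. Then $s(v)$ and $s(u)^+$ agree in their first $r_k$ terms. If these terms contain $01$, then
$$\phi(s(v))=\phi(s(u)^+)\ne\phi(s(u)).$$
Exactly $r_k+1$ binary words of length $r_k$ avoid $01$. So $uv$ is monochromatic with probability at most $(r_k+1)2^{-r_k}$.

The forest $E_k$ contains at most $n$ edges of $F$. The expected number of monochromatic edges is therefore at most $\varepsilon n$. Choose an outcome with at most this many monochromatic edges and delete them. ∎

I do not know whether the conclusion of Theorem 3 can be proved in ZFC.
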